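\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem-intro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\ku}{\Bbbk}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\uno}{\mathbf 1}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Rb}{\mathbb R}
\newcommand{\cm}{\mathsf c}
\newcommand{\LL}{\ell\ell}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Soc}{Soc}
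\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\title[The length of the coradical filtration]{On the length of the coradical filtration of Hopf algebras with nonzero integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the coradical filtration of a co-Frobenius Hopf algebra has at most $\dim E(\ku)$ terms, where $E(\ku)$ is the injective hull of the trivial comodule. This removes an unbounded factor from the estimate of Andruskiewitsch, Cuadra and Etingof, and it is optimal. For a Frobenius tensor category, the number of terms is at most the spectral radius of the injective hull of the unit object. Finiteness can fail without a growth condition: in every positive characteristic, the circular Delannoy category is a symmetric Frobenius tensor category whose coradical filtration is infinite.
\end{abstract}

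\maketitle

\section*{Introduction}

Sweedler's form of Maschke's theorem says that a Hopf algebra is cosemisimple precisely when it has an integral that does not vanish at $1$ \cite{Sw}. Asking only for a nonzero integral leads to the larger class of co-Frobenius Hopf algebras, which also contains the finite dimensional ones and the function algebras of quantum groups at roots of one. The distance from a Hopf algebra $H$ over a field $\ku$ to cosemisimplicity can be measured by two numbers:
\begin{itemize}
\item the dimension of the injective hull $E(\ku)$ of the trivial comodule, which is finite exactly when $H$ is co-Frobenius;
\item the number $\LL(H)$ of distinct terms in the coradical filtration $(H_n)_{n\ge0}$.
\end{itemize}

Radford proved that $\LL(H)$ is finite when $H$ is co-Frobenius and $H_0$ is a Hopf subalgebra \cite{R}. Andruskiewitsch and D\u{a}sc\u{a}lescu showed that any Hopf algebra with $\LL(H)<\infty$ is co-Frobenius, and conjectured the converse \cite{AD}. The conjecture was settled by Andruskiewitsch, Cuadra and Etingof, who also treated Frobenius tensor categories, that is, tensor categories with enough injective objects. Their results read as follows. Here $\ell$ is the composition length and $\rho(X)=\lim_n\ell(X^{\otimes n})^{1/n}$ is the spectral radius of an object $X$.

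\begin{theorem-intro}[{\cite[Theorems 1.2 and 2.5]{ACE}}]\label{th:old}
\leavevmode
\begin{enumerate}
\item[(i)] Let $H$ be co-Frobenius and let $d$ be the largest dimension of a composition factor of $E(\ku)$. Every indecomposable injective comodule has length at most $d\dim E(\ku)$. Hence $\LL(H)\le d\dim E(\ku)$.
\item[(ii)] Let $\Cc$ be a Frobenius tensor category of subexponential growth, meaning that $\rho(X)<\infty$ for all $X$. Then its Loewy length satisfies
\[
\LL(\Cc)\le\sum_{S\text{ simple}}[E(\uno):S]\,\rho(S\otimes E(\uno)\otimes S^*).
\]
\end{enumerate}
\end{theorem-intro}

To our knowledge these estimates have not been improved since. They leave two problems open: to find the best bound, and to decide whether the growth hypothesis in (ii) is needed. Our first main result, proved in Section \ref{sec:hopf}, solves the first one for Hopf algebras.

\begin{theorem-intro}\label{th:hopf}
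Every co-Frobenius Hopf algebra $H$ satisfies
\[
\LL(H)\le\dim E(\ku).
\]
Equality holds if and only if $S\otimes E(\ku)$ is uniserial of length $\dim E(\ku)$ for some simple comodule $S$.
\end{theorem-intro}

Taft algebras give equality, and so do Hopf algebras for which $d$ is arbitrarily large, Example \ref{ex:sl2}. The theorem cannot be reached by estimating composition lengths, as is done in \cite{ACE}, because an indecomposable injective comodule may have length $\frac{d+1}{2}\dim E(\ku)$, Example \ref{ex:extra}. We use instead that injective comodules are projective. This allows us to shift a nonzero composite of non-isomorphisms between indecomposable injectives indefinitely, dropping a morphism at one end and adding one at the other. We stop when it starts at an injective whose socle has the least possible dimension, and compare dimensions there.

When $H_0$ is a Hopf subalgebra, the inequality already follows from Radford's equality $H=H_0E(\ku)$ \cite{R}. For a finite dimensional Hopf algebra, it says that the nilpotency index of the Jacobson radical is at most the dimension of the projective cover of the trivial module. For the group algebra of a $p$-solvable group this is the classical bound by the order of a Sylow $p$-subgroup \cite{P,Ts}; see also \cite{W}.

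In Section \ref{sec:cat} we replace dimensions by the norm of the Cartan matrix and obtain:

\begin{theorem-intro}\label{th:cat}
Every Frobenius tensor category $\Cc$ satisfies $\LL(\Cc)\le\rho(E(\uno))$.
\end{theorem-intro}

This bound is optimal too. It is smaller than the one in Theorem \ref{th:old}(ii) by a factor of at least $\ell(E(\uno))$, and it involves the growth of a single object.

Section \ref{sec:del} deals with the second problem. Harman and Snowden attached a symmetric tensor category to the group of orientation-preserving homeomorphisms of the circle \cite{HS}. It is called the circular Delannoy category. Harman, Snowden and Snyder determined its structure in characteristic zero, where its Loewy length is $3$ \cite{HSS2}. We show that in positive characteristic it is a counterexample to the unrestricted form of Theorem \ref{th:old}(ii).

\begin{theorem-intro}\label{th:del}
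Let $\ku$ be algebraically closed of positive characteristic. The circular Delannoy category over $\ku$ is a symmetric Frobenius tensor category with $\ell(E(\uno))\le4$, and its coradical filtration is infinite.
\end{theorem-intro}

We do not know whether a Frobenius tensor category with infinite coradical filtration exists in characteristic zero.

\subsection*{Preliminaries}
Our references are \cite{DNR} for Hopf algebras and \cite{EGNO} for tensor categories. The field $\ku$ is arbitrary in Section \ref{sec:hopf} and algebraically closed afterwards.

Let $\Ac$ be an artinian category over $\ku$: it is abelian and essentially small, its objects have finite length, and its Hom spaces are finite dimensional. We write $[X:S]$ for the multiplicity of a simple object $S$ in $X$, and $[X]$ for the class of $X$ in the Grothendieck group. Classes are ordered by comparing all multiplicities.

The \emph{Loewy length} $\LL(X)$ is the number of nonzero layers of the socle series of $X$. It does not increase on passing to subobjects or quotients, and on a finite direct sum it is the maximum over the summands. If $X\ne0$, then $\LL(X/\Soc X)=\LL(X)-1$. We put $\LL(\Ac)=\sup_X\LL(X)$. The coradical filtration of $\Ac$, given by the subcategories of objects of Loewy length at most $n+1$, is finite exactly when $\LL(\Ac)<\infty$. If $\Ac$ consists of the finite dimensional right $H$-comodules, then $\LL(\Ac)=\LL(H)$, the least $n$ such that $H=H_{n-1}$.

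We call $\Ac$ \emph{quasi-Frobenius} if every object $X$ has an injective hull $E(X)$ in $\Ac$ and every injective object is projective. Then $\LL(\Ac)$ is the supremum of $\LL(E(S))$ over the simple objects $S$. The finite dimensional comodules over a co-Frobenius Hopf algebra form a quasi-Frobenius category; see \cite{L} and \cite[Theorem 1]{ACE}.

\section{The coradical filtration of a co-Frobenius Hopf algebra has at most $\dim E(\ku)$ terms}\label{sec:hopf}

The main step does not involve tensor products. Let $\Ac$ be a quasi-Frobenius category. An indecomposable injective object has a simple socle. Being projective, it also has a unique maximal subobject. Let $f:Q\to Q'$ be a morphism between indecomposable injectives that is not an isomorphism. It is neither a monomorphism nor an epimorphism, since in either case it would split. Hence
\begin{equation}\label{eq:noniso}
f(\Soc Q)=0,\quad\text{and $f(Q)$ lies in the maximal subobject of $Q'$.}
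\end{equation}

\begin{definition}
Let $n\ge1$. An \emph{$n$-chain} is a sequence
\[
Q_0\xrightarrow{\ f_1\ }Q_1\xrightarrow{\ f_2\ }\cdots\xrightarrow{\ f_n\ }Q_n
\]
of non-isomorphisms between indecomposable injectives such that $f_n\cdots f_1\neq0$.
\end{definition}

\begin{lemma}\label{lem:factors}
Given an $n$-chain as above, put $T_i=\Soc Q_i$. Then
\[
\LL(Q_0)\ge n+1\qquad\text{and}\qquad[Q_0]\ge[T_0]+\dots+[T_n].
\]
\end{lemma}

\begin{proof}
Let $M_i$ be the image of $Q_0$ in $Q_i$, with $M_0=Q_0$. It is nonzero, so its socle is $T_i$. By \eqref{eq:noniso}, $M_{i+1}$ is a quotient of $M_i/T_i$ for $i<n$. Thus $\LL(M_i)\ge1+\LL(M_{i+1})$ and $[M_i]\ge[T_i]+[M_{i+1}]$. Both claims follow, since $T_n\subseteq M_n$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $Q$ be an indecomposable injective and $M\subseteq Q$ a subobject with $\LL(M)\ge2$. There are an indecomposable injective $Q'$ and a non-isomorphism $f:Q\to Q'$ such that $\LL(f(M))\ge\LL(M)-1$.
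\end{lemma}

\begin{proof}
Embed $Q/\Soc Q$ in a finite direct sum of indecomposable injectives $Q'_j$, and let $f_j:Q\to Q'_j$ be the resulting morphisms. They vanish on $\Soc Q$, so none is an isomorphism. Since $M\cap\Soc Q=\Soc M$, the object $M/\Soc M$ embeds in $\bigoplus_jf_j(M)$. Therefore some $f_j(M)$ has Loewy length at least $\LL(M)-1$.
\end{proof}

The next lemma shows that chains can be shifted. Over a symmetric algebra, a similar effect comes from the cyclic invariance of the symmetrizing form, which underlies Landrock's reciprocity for Loewy layers \cite{La}.

\begin{lemma}\label{lem:shift}
If $(f_1,\dots,f_n)$ is an $n$-chain, then there is $f_{n+1}$ such that $(f_2,\dots,f_{n+1})$ is an $n$-chain.
\end{lemma}

\begin{proof}
Let $g=f_n\cdots f_2:Q_1\to Q_n$, which is the identity if $n=1$, and let $M=g(Q_1)\ne0$. Suppose that $M$ is semisimple. As $Q_1$ has a unique maximal subobject, this subobject is the kernel of $g$. Then $gf_1=0$ by \eqref{eq:noniso}, a contradiction. So $\LL(M)\ge2$, and Lemma \ref{lem:step} provides a non-isomorphism $f_{n+1}:Q_n\to Q_{n+1}$ with $f_{n+1}g\ne0$.
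\end{proof}

\begin{proposition}\label{prop:key}
Let $L$ be an integer with $1\le L\le\LL(\Ac)$. There is an infinite sequence $T_0,T_1,\dots$ of simple objects, not necessarily distinct, such that for all $j\ge0$
\[
\LL(E(T_j))\ge L\qquad\text{and}\qquad[E(T_j)]\ge[T_j]+[T_{j+1}]+\dots+[T_{j+L-1}].
\]
\end{proposition}

\begin{proof}
For $L=1$ any sequence will do. Let $L\ge2$ and choose an indecomposable injective $Q_0$ with $\LL(Q_0)\ge L$. Applying Lemma \ref{lem:step} repeatedly, we find non-isomorphisms $f_i:Q_{i-1}\to Q_i$, for $1\le i\le L-1$, such that the image of $Q_0$ in $Q_i$ has Loewy length at least $L-i$. They form an $(L-1)$-chain. By Lemma \ref{lem:shift}, it extends to an infinite sequence $(f_i)_{i\ge1}$ in which any $L-1$ consecutive morphisms form a chain. Put $T_j=\Soc Q_j$, and apply Lemma \ref{lem:factors} to the chain that starts at $Q_j=E(T_j)$.
\end{proof}

We can now prove Theorem \ref{th:hopf}, with a supplement on the case of equality.

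\begin{theorem}\label{thm:hopf}
Let $H$ be a co-Frobenius Hopf algebra and $D=\dim E(\ku)$. Then $H=H_{D-1}$. Moreover, $\LL(H)=D$ if and only if $S\otimes E(\ku)$ is uniserial of length $D$ for some simple comodule $S$. In that case $E(\ku)$ is uniserial.
\end{theorem}

\begin{proof}
Let $1\le L\le\LL(H)$ be an integer and take $(T_i)_{i\ge0}$ as in Proposition \ref{prop:key}. Choose $j$ such that $T=T_j$ has the least dimension among all the $T_i$. The comodule $T\otimes E(\ku)$ is injective and contains $T$, so it contains $E(T)$. Hence
\begin{equation}\label{eq:main}
L\dim T\ \le\ \sum_{i=j}^{j+L-1}\dim T_i\ \le\ \dim E(T)\ \le\ D\dim T.
\end{equation}
Thus $L\le D$, which proves that $\LL(H)\le D$.

Assume that $\LL(H)=D$ and take $L=D$. All the inequalities in \eqref{eq:main} are then equalities. So $E(T)=T\otimes E(\ku)$, and this comodule has length $D$. Its Loewy length is at least $D$, so it is uniserial. Conversely, a uniserial comodule of length $D$ has Loewy length $D$.

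Finally, if $M,N$ are subcomodules of $E(\ku)$ and $S\otimes M\subseteq S\otimes N$, then $M\subseteq N$. So $E(\ku)$ is uniserial whenever $S\otimes E(\ku)$ is.
\end{proof}

\begin{corollary}
Let $A$ be a finite dimensional Hopf algebra with Jacobson radical $J$, and let $P(\ku)$ be the projective cover of the trivial module. Then $J^{\dim P(\ku)}=0$.
\end{corollary}

\begin{proof}
Apply the theorem to $H=A^*$. Here $\LL(H)$ is the nilpotency index of $J$, and $E(\ku)$ is the dual of $P(\ku)$.
\end{proof}

The bound is attained by the Taft algebra of dimension $n^2$, for which $\LL(H)=\dim E(\ku)=n$. There $d=1$. The following example attains it with $d$ large, and shows that $\LL(H)$ is not bounded by any function of $\ell(E(\ku))$ alone.

\begin{example}\label{ex:sl2}
Let $\ku$ be algebraically closed of characteristic $p\ge5$. Let $K=SL_2(\mathbb F_p)$ and let $U\subset K$ be a subgroup of order $p$. The projective cover of the trivial $\ku K$-module is self-dual and has three composition factors, of dimensions $1$, $p-2$ and $1$ \cite[\S7]{Al}. Let $N$ be the group of maps $K/U\to\{\pm1\}$, and put $\Gamma=N\rtimes K$ and $H=(\ku\Gamma)^*$.

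As $p\nmid|N|$, the algebra $\ku K$ is a direct factor of $\ku\Gamma$. So $\dim E(\ku)=p$, $\ell(E(\ku))=3$ and $d=p-2$. Evaluation at the coset $U$ is a character of $N$ whose stabilizer in $K$ is $U$. By Clifford theory, $\ku\Gamma$ has a direct factor that is a matrix algebra over $\ku U\simeq\ku[t]/(t^p)$. Therefore $\LL(H)=p=\dim E(\ku)$, whereas Theorem \ref{th:old}(i) gives the bound $p(p-2)$.
\end{example}

For composition lengths, in contrast, the factor $d$ in Theorem \ref{th:old}(i) is correct up to a factor of $2$.

\begin{example}\label{ex:extra}
Let $\ku=\mathbb C$ and let $\Gamma$ be an extraspecial group of order $2^{2m+1}$, with center $\{1,z\}$. It has one irreducible representation $V$ of dimension $d=2^m$, on which $z$ acts by $-1$. All the others are one-dimensional and trivial on $z$. Consider the Hopf algebra $A=\Lambda V\rtimes\ku\Gamma$ in which the elements of $\Gamma$ are group-like and $\Delta(v)=v\otimes1+z\otimes v$ for $v\in V$, see \cite{AEG}. Put $H=A^*$.

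The simple $A$-modules are the simple $\Gamma$-modules $S$, and the projective cover of $S$ is $\Lambda V\otimes S$ as a $\Gamma$-module. Dualizing, $\dim E(\ku)=2^d$, and the largest composition factor of $E(\ku)$ is $V\simeq V^*$. Both eigenspaces of $z$ in $\Lambda V\otimes V$ have dimension $2^{d-1}d$. Hence
\[
\ell(E(V))=2^{d-1}d+2^{d-1}=\tfrac{d+1}{2}\dim E(\ku).
\]
\end{example}

\section{The length of the coradical filtration for Frobenius tensor categories}\label{sec:cat}

In a tensor category there may be no dimension to minimize. We show that Proposition \ref{prop:key} is enough nevertheless. From now on $\ku$ is algebraically closed.

\subsection{The Cartan matrix of a quasi-Frobenius category}
Let $\Ac$ be quasi-Frobenius. Its Cartan matrix $\cm$ is indexed by the isomorphism classes of simple objects and has entries $\cm_{ST}=[E(S):T]$. For a finite set $F$ of such classes, let $\cm_F$ be the submatrix with rows and columns in $F$, and let $\|\cm_F\|$ be its operator norm on the Euclidean space $\Rb^F$. We put $\|\cm\|=\sup_F\|\cm_F\|$, which may be infinite.

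\begin{proposition}\label{prop:cartan}
$\LL(\Ac)\le\|\cm\|$.
\end{proposition}

\begin{proof}
Let $1\le L\le\LL(\Ac)$ be an integer and take $(T_j)_{j\ge0}$ as in Proposition \ref{prop:key}. Let $F_N$ be the set of isomorphism classes of $T_0,\dots,T_N$, and write $F=F_{N+L-1}$. Every row of $\cm_F$ indexed by an element of $F_N$ has sum at least $L$. If $v\in\Rb^F$ is the vector with all coordinates $1$, then
\[
L\,|F_N|\le\langle\cm_Fv,v\rangle\le\|\cm\|\,|F_{N+L-1}|.
\]
Now $|F_N|\le|F_{N+L-1}|\le|F_N|+L-1$, and the sequence $|F_N|$ either tends to infinity or is eventually constant. In both cases $|F_{N+L-1}|/|F_N|\to1$. Hence $L\le\|\cm\|$.
\end{proof}

\subsection{Frobenius tensor categories}
As in \cite{ACE}, a tensor category is a rigid monoidal artinian category with bilinear tensor product and $\End(\uno)=\ku$, and it is \emph{Frobenius} if it has injective hulls. Let $\Cc$ be such a category. We recall some standard facts, see \cite[\S2]{EO} and \cite[Chapters 4 and 6]{EGNO}.

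The tensor product is exact, and a product of nonzero objects is nonzero. Tensoring with any object preserves injectives and projectives. Duality exchanges injectives with projectives, and the dual of a projective is projective. Consequently, injectives and projectives coincide, $\Cc$ is quasi-Frobenius, and every simple $S$ has a projective cover $P(S)$. We have
\[
[X:S]=\dim\Hom(X,E(S))=\dim\Hom(P(S),X).
\]

Since $\ell(X\otimes Y)\ge\ell(X)\ell(Y)$, Fekete's lemma shows that for $X\neq0$
\[
\rho(X)=\lim_n\ell(X^{\otimes n})^{1/n}=\sup_n\ell(X^{\otimes n})^{1/n}\in[1,\infty].
\]
Theorem \ref{th:cat} is contained in the following statement.

\begin{theorem}\label{thm:cat}
Let $\Cc$ be a Frobenius tensor category with Cartan matrix $\cm$. Then
\[
\LL(\Cc)\le\|\cm\|\le\rho(E(\uno)).
\]
\end{theorem}

For blocks of finite groups, the second inequality corresponds to the bound of Kiyota and Wada on the largest eigenvalue of the Cartan matrix \cite{KW}. We need the distinguished invertible object of \cite[\S2.8]{EO}. It exists even when there are infinitely many simple objects, as observed in \cite[Remark 2.10]{ACE}. We include the argument.

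\begin{lemma}\label{lem:inv}
The object $h=\Soc P(\uno)$ is invertible, and
\[
P(\uno)\simeq h\otimes E(\uno)\simeq E(\uno)\otimes h.
\]
\end{lemma}

\begin{proof}
For a projective $Q$, both $\dim\Hom(h,Q)$ and $\dim\Hom(Q,\uno)$ count the summands of $Q$ isomorphic to $P(\uno)$. Take $Q=E(U)\otimes T^*$, with $U$ and $T$ simple. Then
\begin{align*}
[h\otimes T:U]&=\dim\Hom(h,E(U)\otimes T^*)\\
&=\dim\Hom(E(U)\otimes T^*,\uno)=\dim\Hom(E(U),T^{**}).
\end{align*}
The last number is $1$ if $E(U)\simeq P(T^{**})$ and $0$ otherwise. So $h\otimes T$ is simple for every simple $T$, and $h\otimes-$ preserves lengths. In particular the coevaluation $\uno\to h\otimes h^*$ is an isomorphism. So is the evaluation, because $\ell(h^*\otimes h)=\ell(h\otimes h^*\otimes h)=1$. Thus $h$ is invertible, and the three objects in the statement are injective hulls of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
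The first inequality is Proposition \ref{prop:cartan}. For the second we adapt the idea of \cite[Lemma 2.6]{ACE}. Write $E=E(\uno)$, $P=P(\uno)$ and $X=E\otimes P$. By Lemma \ref{lem:inv}, $X^{\otimes n}\simeq h^{\otimes n}\otimes E^{\otimes2n}$, so
\begin{equation}\label{eq:growth}
\ell(X^{\otimes n})=\ell(E^{\otimes2n})\le\rho(E)^{2n}.
\end{equation}

Let $S,T,U$ be simple. Since $E(S)$ embeds in $S\otimes E$, and $P(T)$ is a quotient of $T\otimes P$, we have
\[
\cm_{ST}\le[S\otimes E:T],\qquad\cm_{UT}=\dim\Hom(P(T),E(U))=[P(T):U]\le[T\otimes P:U].
\]
Fix a finite set $F$ of simple objects and put $B=\cm_F\cm_F^{\,t}$. For $S,U\in F$ we get
\[
B_{SU}\le\sum_{T\in F}[S\otimes E:T]\,[T\otimes P:U]\le[S\otimes X:U].
\]
By induction, $(B^n)_{SU}\le[S\otimes X^{\otimes n}:U]$ for all $n\ge1$. Therefore
\begin{align*}
(B^n)_{SS}&\le\dim\Hom(S\otimes X^{\otimes n},E(S))\\
&=\dim\Hom(X^{\otimes n},{}^*\!S\otimes E(S))\le\ell(X^{\otimes n})\,\ell({}^*\!S\otimes E(S)).
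\end{align*}
The matrix $B$ is symmetric and positive semidefinite, with largest eigenvalue $\|\cm_F\|^2$. Using \eqref{eq:growth},
\[
\|\cm_F\|^{2n}\le\tr(B^n)\le\rho(E)^{2n}\sum_{S\in F}\ell({}^*\!S\otimes E(S)).
\]
The sum does not depend on $n$. Taking $2n$-th roots and letting $n\to\infty$, we obtain $\|\cm_F\|\le\rho(E)$.
\end{proof}

\begin{corollary}
For every simple object $S$ of $\Cc$,
\[
\ell(E(S))\le\sum_T[E(S):T]^2\le\rho(E(\uno))^2.
\]
If $\Cc$ is a finite tensor category, then $\LL(\Cc)\le\FPdim P(\uno)$.
\end{corollary}

\begin{proof}
Let $F$ consist of the composition factors of $E(S)$. The Euclidean norm of a row of $\cm_F$ is at most $\|\cm_F\|$, which gives the first claim. In a finite tensor category, $\FPdim$ is multiplicative, invariant under duality, and bounded below by the length. So $\rho(E(\uno))\le\FPdim E(\uno)=\FPdim P(\uno)$.
\end{proof}

\begin{remark}
Let $S$ be simple and $E=E(\uno)$. Evaluation gives an epimorphism from $(S\otimes E\otimes S^*)^{\otimes n}$ onto $S\otimes E^{\otimes n}\otimes S^*$. Hence $\rho(S\otimes E\otimes S^*)\ge\rho(E)$, and the bound in Theorem \ref{th:old}(ii) is at least $\ell(E)\rho(E)$. For the comodules over the Taft algebra of dimension $n^2$ that bound is $n^2$, while $\LL(\Cc)=\rho(E)=n$.
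\end{remark}

\section{A Frobenius tensor category with infinite coradical filtration in positive characteristic}\label{sec:del}

We first recall the category, and then show that every finite cyclic group algebra is a quotient of the endomorphism algebra of one of its projective objects.

\subsection{The circular Delannoy category}
Let $\Sb=\Rb/\Zb$ and let $G$ be its group of orientation-preserving homeomorphisms. Let $G_0$ be the stabilizer of $0$, which acts on $\Sb\setminus\{0\}\simeq\Rb$. Two tuples in $\Sb^n$ lie in the same $G$-orbit if and only if they have the same \emph{relative position}: the same coordinates coincide, and the distinct ones appear in the same cyclic order.

For a $G$-stable subset $X\subseteq\Sb^n$, let $\Fc(X)$ be the space of functions $X\to\ku$ that are invariant under the pointwise stabilizer of some finite subset of $\Sb$. Such a function takes finitely many values, and its integral is defined by
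\[
\int_X\phi(x)\,dx=\sum_{a\in\ku}a\,\mu(\phi^{-1}(a)),
\]
where $\mu$ is the compactly supported Euler characteristic. We only use that $\mu$ is additive, is multiplicative on products, and takes the value $1$ on a point and $-1$ on an open arc. Thus \emph{half-open arcs have measure zero}.

Harman and Snowden associate a representation category to an oligomorphic group with a measure. By \cite[Theorem 13.2]{HS}, its objects of finite length form a symmetric tensor category, over any field, provided that the measure is quasi-regular and has their property (P). For $(G,\mu)$ both conditions hold in every characteristic, because $\mu$ is integer valued and equals $\pm1$ on transitive $G_0$-sets; see \cite[\S17]{HS}. The resulting category $\Dc$ is the \emph{circular Delannoy category}. We shall use the following facts, valid over any field. They can be found in \cite[\S\S1.3 and 2.3--2.5]{HSS1}, the adjunction being \cite[Proposition 2.13]{HSS1}.

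\begin{theorem}[\cite{HS,HSS1}]\label{thm:HS}
\leavevmode
\begin{enumerate}
\item[(i)] The spaces $\Fc(X)$ are objects of the symmetric tensor category $\Dc$. The assignment $X\mapsto\Fc(X)$ sends the one-point set to $\uno$, disjoint unions to direct sums, and products to tensor products.
\item[(ii)] The morphisms $\Fc(X)\to\Fc(Y)$ in $\Dc$ are the operators
\[
(K\phi)(y)=\int_XK(y,x)\phi(x)\,dx,
\]
where $K:Y\times X\to\ku$ is a $G$-invariant function. They commute with the action of $G$.
\item[(iii)] The analogous category $\Dc_0$ for $G_0$ is semisimple, and its object $\Fc(\Rb)$ has length $3$. The restriction functor $\Dc\to\Dc_0$ is exact and faithful. It has a left adjoint, which sends $\uno$ to $\Fc(\Sb)$.
\end{enumerate}
\end{theorem}

For $n\ge2$, let $X_n\subset\Sb^n$ be the set of tuples $(x_i)_{i\in\Zb/n}$ of distinct points that appear in this cyclic order. The next lemma is known, compare \cite[\S3.7]{HSS2}; we check that it does not depend on the characteristic.

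\begin{lemma}\label{lem:frob}
The category $\Dc$ is Frobenius, $\ell(E(\uno))\le4$, and $\Fc(X_n)$ is projective.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:HS}(iii), the functor $\Hom_{\Dc}(\Fc(\Sb),-)$ is restriction followed by $\Hom_{\Dc_0}(\uno,-)$, so it is exact. Hence $\Fc(\Sb)$ is projective, and so it is injective. The constant functions give a monomorphism $\uno\to\Fc(\Sb)$. Thus every object $M$ embeds in the injective object $\Fc(\Sb)\otimes M$, and $\Dc$ is Frobenius. Also, $E(\uno)$ is a summand of $\Fc(\Sb)$, whose restriction $\uno\oplus\Fc(\Rb)$ has length $4$. Finally, $\Fc(X_n)$ is a summand of $\Fc(\Sb^n)=\Fc(\Sb)^{\otimes n}$.
\end{proof}

\subsection{Cyclic group algebras as quotients}
Characteristic functions of products of half-open intervals were introduced in \cite{HSS1} to construct the simple objects of $\Dc_0$. They are used in \cite{HSS2}, together with their cyclic symmetries, to construct those of $\Dc$ in characteristic zero. We compute directly how endomorphisms act on $n$ such functions. Let $C_n$ be the cyclic group of order $n$.

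\begin{proposition}\label{prop:quot}
For every $n\ge2$ there is a surjective algebra morphism
\[
\End_{\Dc}(\Fc(X_n))\longrightarrow\ku C_n.
\]
\end{proposition}

\begin{proof}
Divide $\Sb$ into the half-open arcs $I_i=(\frac in,\frac{i+1}n]$, $i\in\Zb/n$. For $r\in\Zb/n$ put
\[
B_r=\{x\in\Sb^n: x_i\in I_{i+r}\text{ for all }i\}\subset X_n,
\]
and let $\phi_r\in\Fc(X_n)$ be the characteristic function of $B_r$. The sets $B_r$ are nonempty and disjoint, so the $\phi_r$ form a basis of their span $W$.

Let $K$ be a $G$-invariant function on $X_n\times X_n$ and let $y\in X_n$. We compute
\[
(K\phi_0)(y)=\int_{B_0}K(y,x)\,dx.
\]
Cut each arc $I_i$ into \emph{pieces}: the coordinates of $y$ lying in $I_i$, and the arcs that remain when they are removed. This divides $B_0=\prod_iI_i$ into products of pieces. On each such product the relative position of $(y,x)$ is constant, and hence so is $K(y,x)$.

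\begin{step}
\emph{If $y\notin\bigcup_rB_r$, then $(K\phi_0)(y)=0$.}
\end{step}
If each of the $n$ arcs contained a coordinate of $y$, it would contain exactly one. Since $y$ is cyclically ordered, it would then lie in some $B_r$. So there is an arc $I_i$ that contains no coordinate of $y$. This arc is a single piece, and it has measure zero. Every product of pieces therefore has measure zero.

\begin{step}
\emph{The function $K\phi_0$ is constant on each $B_r$.}
\end{step}
Let $y\in B_r$ and let $z_i=y_{i-r}$ be its coordinate in $I_i$. Then $I_i$ is the disjoint union of
\[
(\tfrac in,z_i),\qquad\{z_i\},\qquad(z_i,\tfrac{i+1}n].
\]
The third set is half-open or empty, so the three measures are always $-1$, $1$ and $0$. We may thus discard the products that involve a set of the third kind. The remaining ones are indexed by the subsets $J\subseteq\Zb/n$: we take $x_i\in(\frac in,z_i)$ for $i\in J$, and $x_i=z_i$ for $i\notin J$. This product has measure $(-1)^{|J|}$. On it, the relative position of $(y,x)$ depends only on $r$ and $J$, and not on the choice of $y\in B_r$. Calling $\kappa(r,J)$ the value of $K$ at this position, we obtain
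\[
(K\phi_0)(y)=\sum_{J\subseteq\Zb/n}(-1)^{|J|}\kappa(r,J)=:a_r(K).
\]

\begin{step}
\emph{The algebra $\End_{\Dc}(\Fc(X_n))$ preserves $W$, and its image in $\End_{\ku}(W)$ is isomorphic to $\ku C_n$.}
\end{step}
By the previous steps, $K\phi_0=\sum_ra_r(K)\phi_r$. The rotation by $1/n$ belongs to $G$ and acts on $W$ as the cyclic shift $\tau:\phi_r\mapsto\phi_{r+1}$. Since $K$ commutes with this rotation, $K\phi_s=\sum_ra_r(K)\phi_{r+s}$ for all $s$. So $K$ preserves $W$ and acts on it as $\sum_ra_r(K)\tau^r$. The image in question is thus contained in $\ku[\tau]\simeq\ku C_n$.

It remains to see that it contains $\tau$. The permutation $\sigma$ of $X_n$ given by $\sigma(x)_i=x_{i+1}$ commutes with $G$ and maps $B_r$ onto $B_{r+1}$. The characteristic function of $\{(\sigma(x),x):x\in X_n\}$ is then $G$-invariant, and it acts on $W$ as $\tau$.
\end{proof}

\subsection{Unboundedness of the Loewy length}
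Together with Lemma \ref{lem:frob}, the next result proves Theorem \ref{th:del}.

\begin{theorem}
Assume that $\ku$ has characteristic $p>0$. Then $\LL(\Fc(X_{p^m}))\ge p^m$ for every $m\ge1$. In particular, the coradical filtration of $\Dc$ is infinite.
\end{theorem}

\begin{proof}
Put $n=p^m$ and $Q=\Fc(X_n)$, and let $R$ be the Jacobson radical of $\End_{\Dc}(Q)$. A surjection of finite dimensional algebras maps the radical onto the radical. Since $\ku C_n\simeq\ku[t]/(t^n)$, Proposition \ref{prop:quot} gives $R^{n-1}\ne0$.

By Lemma \ref{lem:frob}, $Q$ is a finite direct sum of indecomposable injectives. With respect to this decomposition, the elements of $R$ are the matrices none of whose entries is an isomorphism. Expanding a nonzero product of $n-1$ of them, we find an $(n-1)$-chain that starts at a summand of $Q$. Lemma \ref{lem:factors} yields $\LL(Q)\ge n$.
\end{proof}

\begin{remark}
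Proposition \ref{prop:quot} also holds in characteristic zero, but there $\ku C_n$ is semisimple. In that case $\Dc$ is the direct sum of a semisimple category and a category of graded modules over $\ku[x,y]/(x^2,y^2)$, by \cite[\S1.4]{HSS2}, so $\LL(\Dc)=3$. By Theorem \ref{thm:cat}, a counterexample in characteristic zero would need both $\|\cm\|$ and $\rho(E(\uno))$ to be infinite.
\end{remark}

\end{document}
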